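\documentclass[12pt]{amsart}

\usepackage[breaklinks,pdfstartview=FitH]{hyperref}
\usepackage{fullpage}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cum}{c_{\mathrm{UM}}}
\newcommand{\vol}[1]{\left|#1\right|}

\begin{document}

\title{Tight bounds on the dimension\\ of ultrametric subsets of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to universal constant factors, the largest Hausdorff dimension of a set of ultrametric distortion $D$ in an $n$-dimensional normed space is $n\log(1+\min\{n,\Lambda\})/\Lambda$, where $\Lambda=\log\frac{2D}{D-1}$. In $\ell_\infty^n$ it is exactly $n\log 2/\Lambda$. For every norm the codimension is at least $1.18\,n/(D+1)$.
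\end{abstract}

\maketitle

\noindent
For $D>1$ put $\Lambda=\log\frac{2D}{D-1}$, with the natural logarithm. Our main results are an upper bound and a matching example.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that if a subset $S$ of an $n$-dimensional normed space has ultrametric distortion at most $D$, then its Assouad dimension, and hence also its Hausdorff dimension, is bounded by each of the following:
\[
\text{\rm(a)}\ \ \Bigl(1-\frac{2}{1+\log 2}\cdot\frac1{D+1}\Bigr)n,\qquad
\text{\rm(b)}\ \ \frac{\log(1+2\Lambda)}{\Lambda}\,n,\qquad
\text{\rm(c)}\ \ C\,\frac{\log(1+n)}{\Lambda}\,n.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that for all $D>1$ and $n\in\mathbb N$, some $n$-dimensional normed space contains a compact set of ultrametric distortion at most $D$ and Hausdorff dimension at least
\[
c\,\frac{\log(1+\min\{n,\Lambda\})}{\Lambda}\,n.
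\]
\end{theorem}

Recall that a metric $\rho$ is an ultrametric when $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ holds identically. The \emph{ultrametric distortion} $\cum(X)$ of $(X,d)$ is the infimum of those $D$ for which $d\le\rho\le Dd$ for some ultrametric $\rho$. The \emph{Assouad dimension} $\dim_A(X)$ is the infimum of those $\alpha$ for which there is a constant $K$ such that, for all $0<r\le R$, a subset of $X$ whose nonzero distances lie in $[r,R]$ has at most $K(R/r)^\alpha$ points. It is never smaller than the Hausdorff dimension $\dim_H(X)$.

Theorem~\ref{thm:upper} improves the following result of Lee, Mendel and Moharrami, which as far as we know was the best bound available for general norms.

\begin{theorem}[\cite{LMM}]\label{thm:LMM}
If $S$ is a subset of an $n$-dimensional normed space and $\cum(S)\le D$, then $\dim_H(S)\le\bigl(1-\frac12\cdot\frac1{D+1}\bigr)n$.
\end{theorem}

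Those authors note that their proof also bounds $\dim_A(S)$, for which Luosto~\cite{Luosto} had earlier shown $\dim_A(S)<n$. Their theorem shows that the order of the distortion in the nonlinear Dvoretzky theorem of Mendel and Naor~\cite{MN} is optimal already in $\R^n$; see~\cite{Mendel} for recent work on the latter theorem. They point out two limitations of Theorem~\ref{thm:LMM}: it says little when $D$ is near $1$, and they do not know how good its constant is when $D$ is large.

Theorems~\ref{thm:upper} and~\ref{thm:lower} remove the first limitation. Let $D=1+\eta$ with $\eta$ small. For fixed $n$ the dimension tends to $0$ with $\eta$, an observation that~\cite{LMM} attributes to Luosto. Uniformly in $n$, however, the estimates of~\cite{LMM} only place the largest value of $\dim_H(S)/n$ between a multiple of $\eta^2/\log(1/\eta)$ and roughly $3/4$. By our results, as soon as $n\ge\log(1/\eta)$, its order of magnitude over all norms is
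\[
\frac{\log\log(1/\eta)}{\log(1/\eta)}.
\]
As for the second limitation, part~(a) replaces the constant $1/2$ by $1.181\ldots$ for every $D$. The next theorem, which solves the problem exactly for one norm, shows (as $D\to\infty$) that this constant cannot be raised beyond $1/\log 2=1.442\ldots$. We do not determine its best value between these two numbers.

\begin{theorem}\label{thm:cube}
For all $D>1$ and $n\in\mathbb N$, the maximum of $\dim_H(S)$ over the sets $S\subset\ell_\infty^n$ with $\cum(S)\le D$ equals $n\log2/\Lambda$. The same is true of $\dim_A(S)$.
\end{theorem}

Petty~\cite{Petty} proved that an equilateral set in an $n$-dimensional normed space has at most $2^n$ points, a bound attained in $\ell_\infty^n$. One might therefore expect $\ell_\infty^n$ to be extremal here too. Theorem~\ref{thm:lower} shows that it falls short by an unbounded factor. The reason is that Petty's bound fails badly for ultrametrics: in a suitable $n$-dimensional normed space the norm is exactly an ultrametric on a set of $n^{cn}$ points. This is optimal apart from the value of $c$; see Remark~\ref{rem:isometric}.

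\medskip

The Brunn--Minkowski inequality was applied to ultrametric subsets of $\R^n$ in~\cite{BCIS} and~\cite{LMM}, by way of the neighborhoods of the set. We instead dilate the clusters of the ultrametric, at all scales, before comparing volumes. Norming functionals keep the dilated clusters apart, as they keep homothets apart in the argument of Danzer and Gr\"unbaum~\cite{DG} used by Petty. Other borrowed ideas are credited where they appear.

\section*{Proof of Theorem~\ref{thm:upper}}

Throughout the paper
\[
\e=1/D,\qquad \lambda=(1-\e)/2=e^{-\Lambda}.
\]
We write $\vol A$ for Lebesgue measure, $\#A$ for cardinality, and $B^o(r)$ for the open ball of radius $r$ centered at $0$. Sums and differences of sets are Minkowski sums and differences, $A\pm A'=\{a\pm a':a\in A,\ a'\in A'\}$. Comparing volumes shows that a ball of radius $R$ contains at most $(1+2R/r)^n$ points at mutual distances at least $r$. We call this the packing bound.

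Let $\cum(S)\le D$. There is an ultrametric $\rho$ on $S$ with
\begin{equation}\label{eq:rho}
\e\rho(x,y)\le\|x-y\|\le\rho(x,y),
\end{equation}
namely $D$ times the infimum, over finite sequences in $S$ from $x$ to $y$, of the length of the longest step. For $0<r\le R$, call a nonempty finite set $F\subset S$ an \emph{$(r,R)$-set} if $r\le\|x-y\|\le\rho(x,y)\le R$ for all distinct $x,y\in F$. To prove $\dim_A(S)\le\alpha$ it suffices to show that $\#F\le K(R/r)^\alpha$ for all such sets, with $K$ independent of $F$, $r$ and $R$. Given $F$, the sets $[x]_t=\{y\in F:\rho(x,y)\le t\}$ are its \emph{$t$-clusters}. They partition $F$, and any two clusters, of equal or different scales, are nested or disjoint.

All three bounds rest on one observation.

\begin{claim}\label{cl:key}
Let $x,y\in S$ be distinct, let $\Delta=\rho(x,y)$, and let $f$ be a linear functional of norm one with $f(x-y)=\|x-y\|$. If $t\le\Delta$ and $x',y'\in S$ satisfy $\rho(x,x'),\rho(y,y')\le t$, then
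\[
f(x'-x)-f(y'-y)\le2\min\{t,\lambda\Delta\}.
\]
\end{claim}

\begin{proof}
The bound $2t$ is immediate from~\eqref{eq:rho}. Also $\rho(x',y')\le\Delta$, so the left side, which equals $f(x'-y')-f(x-y)$, is at most $\Delta-\e\Delta=2\lambda\Delta$.
\end{proof}

Whenever a pair $x\ne y$ is under consideration in this section, $\Delta$ and $f$ have the meaning they have in Claim~\ref{cl:key}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Put
\[
b=\frac{1+\log2}2,\qquad \kappa=\frac1{b(D+1)}<\frac23,\qquad a=\frac{\kappa}{2(1-\kappa)}<1.
\]
We first check that
\begin{equation}\label{eq:numeric}
\kappa\bigl(2a+\lambda\log(e/\lambda)\bigr)<\e.
\end{equation}
We have $\e/\kappa=b(1+\e)$ and $2a=\e/(b-(1-b)\e)$. Since $-(1-\e)\log(1-\e)\le\e-\e^2/2$, we also have $\lambda\log(e/\lambda)\le b(1-\e)+\e/2-\e^2/4$. So~\eqref{eq:numeric} follows from
\[
\frac1{b-(1-b)\e}<2b-\frac12+\frac\e4\qquad(0\le\e\le1).
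\]
The left side is convex in $\e$ and the right side is affine, so it is enough to check the endpoints. There the inequality reads $1.181\ldots<1.193\ldots$ and $1.4426\ldots<1.4431\ldots$.

Fix $\tau>1$ so close to $1$ that~\eqref{eq:numeric} remains true when its left side is multiplied by $\tau$, and put $\beta=\kappa(\tau-1)/2$. Let $F$ be an $(r,R)$-set, and let $t_k=\lambda r\tau^k$ for $k\ge-1$. Define bounded open sets $U_k(x)$, for $x\in F$ and $k\ge0$, by
\[
U_0(x)=x+B^o(at_0),\qquad U_{k+1}(x)=(1+\beta)U_k(x)-\beta U_k([x]_{t_k}),
\]
where $U_k(A)=\bigcup_{x\in A}U_k(x)$. Thus every $u^+\in U_{k+1}(x)$ satisfies
\begin{equation}\label{eq:step}
u^+-x=(u-x)+\beta(u-x)-\beta(u'-x')-\beta(x'-x)
\end{equation}
for some $u\in U_k(x)$, $x'\in[x]_{t_k}$ and $u'\in U_k(x')$. As $a+\beta(2a+1)=a\tau$, induction gives
\begin{equation}\label{eq:radius}
U_k(x)\subset x+B^o(at_k).
\end{equation}

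We claim that $U_{k+1}(x)$ and $U_{k+1}(y)$ are disjoint if $\Delta=\rho(x,y)>t_k$. Let
\[
p_i=\sup\{f(x-u)+f(v-y):u\in U_i(x),\ v\in U_i(y)\},\qquad g(t)=2a+\min\{1,\lambda\Delta/t\}.
\]
The function $g$ is nonincreasing, and on $(0,t_0]$ it equals $2a+1=2a/\kappa$. Hence $p_0\le2at_0=\kappa\tau\int_0^{t_{-1}}g$. For $0\le i\le k$, \eqref{eq:step}, \eqref{eq:radius} and Claim~\ref{cl:key} give
\[
p_{i+1}-p_i\le4\beta at_i+2\beta\min\{t_i,\lambda\Delta\}=\kappa\tau(t_i-t_{i-1})g(t_i)\le\kappa\tau\int_{t_{i-1}}^{t_i}g.
\]
Summing, and using the choice of $\tau$, we get
\[
p_{k+1}\le\kappa\tau\int_0^\Delta g=\kappa\tau\bigl(2a+\lambda\log(e/\lambda)\bigr)\Delta<\e\Delta\le f(x-y).
\]
A common point of the two sets would give $p_{k+1}\ge f(x-y)$, so they are disjoint.

If $A$ is a $t_k$-cluster, then $U_{k+1}(A)=(1+\beta)U_k(A)-\beta U_k(A)$. The Brunn--Minkowski inequality, $\vol{V+W}^{1/n}\ge\vol V^{1/n}+\vol W^{1/n}$ for nonempty bounded open sets, gives $\vol{U_{k+1}(A)}\ge(1+2\beta)^n\vol{U_k(A)}$. We have just shown that the sets $U_{k+1}(A)$ are pairwise disjoint, so summing over the $t_k$-clusters yields
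\[
\vol{U_{k+1}(F)}\ge(1+2\beta)^n\vol{U_k(F)}.
\]
The balls $U_0(x)$ are disjoint because $at_0<r/2$. Take the least $k$ with $t_k\ge R$. By~\eqref{eq:radius}, $U_k(F)$ lies in a ball of radius $(1+a\tau)R$, and therefore
\[
\#F\cdot(a\lambda r)^n(1+2\beta)^{kn}\le\bigl((1+a\tau)R\bigr)^n.
\]
Since $\tau^k\ge R/r$, it follows that $\dim_A(S)\le\bigl(1-\frac{\log(1+2\beta)}{\log\tau}\bigr)n$. This tends to $(1-\kappa)n$ as $\tau\to1$.
\end{proof}

For part~(b) we dilate each cluster about one of its own points. The resulting map is a weighted sum over scales, in the manner of Assouad's embedding~\cite{Assouad}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $\gamma=\log(1+2\Lambda)/\Lambda$. We may assume that $\gamma<1$. The inequality $\log(1+s)>s/(1+s)$, with $s=2\Lambda$, says that $\gamma>2\lambda^\gamma$.

Let $F$ be an $(r,R)$-set. Order it linearly, let $z_t(x)$ be the first element of $[x]_t$, and define
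\[
\phi(x)=\int_0^\infty\bigl(x-z_t(x)\bigr)t^{\gamma-2}\,dt.
\]
Since $\|x-z_t(x)\|\le\min\{t,R\}$, we have $\|\phi(x)\|\le R^\gamma/(\gamma(1-\gamma))$. Let $x\ne y$. For $t\ge\Delta$ we have $z_t(x)=z_t(y)$, and for $t<\Delta$ Claim~\ref{cl:key} applies to $x'=z_t(x)$ and $y'=z_t(y)$. Hence
\begin{align*}
f(\phi(x)-\phi(y))&\ge\e\Delta\int_\Delta^\infty t^{\gamma-2}\,dt-2\int_0^\Delta\min\{t,\lambda\Delta\}\,t^{\gamma-2}\,dt\\
&=\Delta^\gamma\Bigl(\frac\e{1-\gamma}-\frac{2\lambda^\gamma}\gamma-\frac{2(\lambda^\gamma-\lambda)}{1-\gamma}\Bigr)
=\frac{\gamma-2\lambda^\gamma}{\gamma(1-\gamma)}\,\Delta^\gamma,
\end{align*}
where we used $\e+2\lambda=1$. As $\Delta\ge r$, the packing bound gives
\[
\#F\le\Bigl(1+\frac{2(R/r)^\gamma}{\gamma-2\lambda^\gamma}\Bigr)^n,
\]
and so $\dim_A(S)\le\gamma n$.
\end{proof}

For part~(c) we move each point only $\log_2\#F$ times, regardless of the number of scales. The device for this is the familiar centroid decomposition of a tree.

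\begin{claim}\label{cl:centroid}
Let $F$ be an $(r,R)$-set and $m=\log_2\#F$. There is a map $\phi:F\to\R^n$ such that $\|\phi(x)\|\le m$ and $\|\phi(x)-\phi(y)\|\ge\e-4m\lambda R/r$ for all distinct $x,y\in F$.
\end{claim}

\begin{proof}
Let $A\subset F$ have at least two points. Among the clusters of $A$ that contain more than half of its points, choose an inclusion-minimal one $A^*$, and pick $z_A\in A^*$. Partition $A$ into \emph{pieces}: the singleton $\{z_A\}$, and the clusters
\[
\{w\in A:\rho(x,w)<\rho(x,z_A)\},\qquad x\in A\setminus\{z_A\}.
\]
Each piece has at most $\#A/2$ points. Indeed, a larger piece would meet $A^*$ and omit $z_A$, so it would be properly contained in $A^*$, contrary to minimality.

Apply this to $F$, then to each of its pieces having at least two points, and so on. Let $\mathcal A$ be the family of all the sets that get partitioned. Each point belongs to at most $m$ of them. Define
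\[
\phi(x)=\sum_{A\in\mathcal A:\ x\in A}\psi_A(x),\qquad\text{where}\quad\psi_A(x)=\frac{x-z_A}{\rho(x,z_A)}\ \ (x\ne z_A),\qquad\psi_A(z_A)=0.
\]
Then $\|\phi(x)\|\le m$. Fix $x\ne y$, let $A_0$ be the smallest member of $\mathcal A$ containing both, and put $z=z_{A_0}$. We estimate the contribution of each $A\in\mathcal A$ to $f(\phi(x)-\phi(y))$.

If $A\supsetneq A_0$, then $x$ and $y$ lie in one piece of $A$, so $\rho(x,z_A)=\rho(y,z_A)$. The contribution is a positive multiple of $f(x-y)$.

In $A_0$ the points $x$ and $y$ lie in different pieces, so $\rho(x,z)$ and $\rho(y,z)$ are at most $\Delta$. One of them equals $\Delta$, and after exchanging $(x,y,f)$ with $(y,x,-f)$ if necessary, $\rho(x,z)=\Delta$. If $y=z$, the contribution of $A_0$ is at least $\e$. Otherwise it equals
\[
\frac{f(x-y)}\Delta-\Bigl(\frac1{\rho(y,z)}-\frac1\Delta\Bigr)f(y-z)\ge\e-2\lambda R/r,
\]
because $f(y-z)\le2\lambda\Delta$ by Claim~\ref{cl:key}.

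If $A$ contains $x$ but not $y$, it lies in the piece of $A_0$ containing $x$, so $\rho(x,z_A)\le\Delta$. Claim~\ref{cl:key} gives $f(x-z_A)\ge-2\lambda\Delta$, and the contribution is at least $-2\lambda R/r$. The same bound holds if $A$ contains $y$ but not $x$. There are at most $2(m-1)$ sets of these two kinds, and the claim follows by adding the contributions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
If $\Lambda\le\max\{n,30\}$, then (c) follows from~(b). Assume the contrary, so that in particular $\e\ge1/2$. Let
\[
m=10n\lceil\log_2(n+1)\rceil\le10n^2,\qquad Q=\frac1{16m\lambda}.
\]
Then $\log(Q/2)\ge\Lambda-\log(320\Lambda^2)\ge\Lambda/2$. No $(r,Qr)$-set has $2^m$ points, since Claim~\ref{cl:centroid} and the packing bound would give
\[
2^m\le(1+8m)^n\le(81n^2)^n<(n+1)^{10n}\le2^m.
\]
Now let $F$ be any $(r,R)$-set. Representatives of the $(2t/Q)$-clusters inside a $t$-cluster of $F$ form a $(t/Q,t)$-set, so there are fewer than $2^m$ of them. Iterating from $t=R$, we get $\#F\le2^{mk}$ whenever $(2/Q)^kR<r$. Therefore $\dim_A(S)\le m\log2/\log(Q/2)\le2m\log2/\Lambda$.
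\end{proof}

\section*{Proof of Theorem~\ref{thm:lower}}

Let $q$ be an integer larger than a suitable universal constant $q_0$, and put
\[
\ell=q^{13},\qquad\delta=q^{-6},\qquad\mu=\delta/2.
\]
Words of length $\ell$ over $[q]=\{1,\dots,q\}$ are called \emph{leaves}, and shorter words are called \emph{nodes}. There are at most $q^\ell$ nodes. For a leaf $x$, let $x_{<k}$ be its prefix of length $k-1$. In this section $\rho$ is the ultrametric on the leaves given by $\rho(x,y)=\mu^j$, where $j$ is the first index with $x_j\ne y_j$. The main step is the following.

\begin{proposition}\label{prop:finite}
The space $([q]^\ell,\rho)$ embeds isometrically in a normed space of dimension $10\ell$.
\end{proposition}

The embedding has two components, and so will the functional that norms the difference of two leaves. The first component identifies the place where the two leaves branch. Its small errors further down the tree are then overridden by the second component.

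\begin{claim}\label{cl:frames}
One can assign to each node $\sigma$ orthonormal vectors $a(\sigma,1),\dots,a(\sigma,q)\in\R^{2\ell}$ so that:
\begin{enumerate}[\rm(i)]
\item $|\langle a(\sigma,s),a(\sigma',s')\rangle|\le\delta$ for all $s,s'$ whenever $\sigma$ is a proper prefix of $\sigma'$;
\item the vectors $d(\sigma,s,s')=a(\sigma,s)-a(\sigma,s')$, indexed by all triples $(\sigma,s,s')$ with $s\ne s'$, are at mutual Euclidean distances at least $1/q$.
\end{enumerate}
\end{claim}

\begin{proof}
We use two standard estimates for spherical caps. If $\theta$ is uniform on the unit sphere of $\R^N$, $v$ is a unit vector and $0<\zeta\le1$, then
\[
\Pr\bigl[|\langle\theta,v\rangle|>\zeta\bigr]\le2e^{-N\zeta^2/2},\qquad\Pr\bigl[\|\theta-v\|_2\le\zeta\bigr]\le\zeta^{N-1}.
\]
Treat the nodes one at a time in order of length, and at the current node take a uniformly random orthonormal $q$-tuple. The probability that (i) fails between this node and one of its prefixes is at most $2q^2\ell e^{-\ell\delta^2}=2q^{15}e^{-q}$. Condition~(ii) is automatic for two triples at the same node. Each new vector $d(\sigma,s,s')/\sqrt2$ is uniform on the sphere, so the probability that (ii) fails between this node and an earlier one is at most $q^2\cdot q^{\ell+2}\cdot q^{-(2\ell-1)}$. The two probabilities sum to less than $1$, so a valid choice exists.
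\end{proof}

The use of stable random variables to embed into $\ell_1^N$ goes back to Johnson and Schechtman~\cite{JS}, and Cauchy matrices were used in a similar way by Sohler and Woodruff~\cite{SW}. We need a version that holds for many sets of columns at once. For leaves $x,y$, let $T_{xy}$ be the set of nodes that are prefixes of $x$ or of $y$.

\begin{claim}\label{cl:cauchy}
One can assign to each node $\sigma$ a linear map $H_\sigma:\R^2\to\R^{8\ell}$, with $\|H_\sigma v\|_1\le\|v\|_1$ for all $v$, so that the following holds. For all leaves $x,y$ and all vectors $b_\sigma\in\R^2$, $\sigma\in T_{xy}$, there is $w\in\R^{8\ell}$ with
\[
H_\sigma^*w=b_\sigma\quad(\sigma\in T_{xy}),\qquad\|w\|_\infty\le q\max_\sigma\|b_\sigma\|_\infty.
\]
\end{claim}

\begin{proof}
Let $N=8\ell$ and $M=4N\log N$, and let $Z\in\R^N$ have independent coordinates of density $1/(\pi(1+t^2))$. With probability at least $3/4$ all $|Z_i|$ are at most $4N$. Moreover $\mathbb E\bigl[|Z_i|\mathbf 1_{|Z_i|\le4N}\bigr]=\pi^{-1}\log(1+16N^2)\le\log N$. By Markov's inequality, $\Pr[\|Z\|_1\le M]\ge1/2$. Let the columns of all the $H_\sigma$ be independent copies of $Z/M$ conditioned on this event. Then $\|H_\sigma v\|_1\le\|v\|_1$.

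Fix $x,y$, and let $H$ be the matrix formed by the $p\le4\ell$ columns of the maps $H_\sigma$, $\sigma\in T_{xy}$. Fix $v\in\R^p$ with $\|v\|_1=1$. Without the conditioning, $Hv$ would be distributed as $Z/M$, since the Cauchy law is $1$-stable. The conditioning multiplies probabilities by at most $2^p$. The density of $Z$ is at most $\pi^{-N}$, and an $\ell_1^N$-ball of radius $t$ has volume $(2t)^N/N!$. Thus
\[
\Pr\bigl[\|Hv\|_1\le2/q\bigr]\le2^p\,\frac{(4M/q)^N}{\pi^NN!}\le2^p\Bigl(\frac{16\log N}q\Bigr)^N.
\]
The unit sphere of $\ell_1^p$ has a $(1/q)$-net with at most $(3q)^p$ elements. The probability that $\|Hv\|_1\le2/q$ for some pair $x,y$ and some $v$ in the corresponding net is therefore at most
\[
q^{2\ell}(6q)^{4\ell}\Bigl(\frac{16\log N}q\Bigr)^{8\ell}=\Bigl(\frac{6^4(16\log(8q^{13}))^8}{q^2}\Bigr)^\ell<1.
\]
Choose an outcome outside this event. Since $H$ has norm at most one from $\ell_1^p$ to $\ell_1^N$, we obtain $\|Hv\|_1\ge\|v\|_1/q$ for all $x,y$ and all $v\in\R^p$. If $b\in\R^p$ is the concatenation of the $b_\sigma$, the functional $Hv\mapsto\langle b,v\rangle$ then has norm at most $q\|b\|_\infty$ on the range of $H$. Take $w$ to be its Hahn--Banach extension to $\ell_1^N$.
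\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\omega_1,\dots,\omega_q\in\R^2$ be equally spaced on the Euclidean unit circle, so that
\begin{equation}\label{eq:circle}
\langle\omega_s,\omega_s-\omega_{s'}\rangle\ge2\sin^2(\pi/q)\ge8/q^2\qquad(s\ne s').
\end{equation}
For a node $\sigma$, a letter $s$ and a leaf $x$, define vectors in $\R^{2\ell}\times\R^{8\ell}$ by
\[
V(\sigma,s)=\bigl(a(\sigma,s),H_\sigma\omega_s\bigr),\qquad P(x)=\sum_{k=1}^\ell\mu^kV(x_{<k},x_k).
\]

Fix distinct leaves $x,y$, first differing at the index $j$, and put $d=d(x_{<j},x_j,y_j)$. The nodes $x_{<k}$ and $y_{<k}$ with $j<k\le\ell$ are all distinct. By Claim~\ref{cl:cauchy} there is $w$ with $\|w\|_\infty\le q^3\delta=q^{-3}$ and
\begin{equation}\label{eq:w}
H_{x_{<k}}^*w=q^2\delta\,\omega_{x_k},\qquad H_{y_{<k}}^*w=-q^2\delta\,\omega_{y_k}\qquad(j<k\le\ell).
\end{equation}
Let $g=g_{xy}$ be the scalar product with $(d,w)$, and for distinct leaves $u,v$ let
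\[
G(u,v)=G_{xy}(u,v)=\frac{g(P(u)-P(v))}{\rho(u,v)}.
\]
We show that $G(x,y)>0$ and that
\begin{equation}\label{eq:max}
G(u,v)\le G(x,y)\qquad\text{for all }u\ne v.
\end{equation}

For every $\sigma$ and $s$ we have $|\langle w,H_\sigma\omega_s\rangle|\le\sqrt2\,q^{-3}$, and hence $|g(V(\sigma,s))|\le2$. So if $u,v$ first differ at $k$, and $\sigma=u_{<k}$, then
\begin{equation}\label{eq:expand}
G(u,v)=\langle d,d(\sigma,u_k,v_k)\rangle+\langle H_\sigma^*w,\omega_{u_k}-\omega_{v_k}\rangle+\mathcal E,\qquad|\mathcal E|\le\frac{4\mu}{1-\mu}\le4\delta.
\end{equation}
The last two terms together are at most $3q^{-3}$ in absolute value. In particular $G(x,y)\ge2-3q^{-3}$.

Suppose first that $(\sigma,u_k,v_k)\ne(x_{<j},x_j,y_j)$. Both $d$ and $d(\sigma,u_k,v_k)$ have Euclidean length $\sqrt2$, so Claim~\ref{cl:frames}(ii) gives
\[
G(u,v)\le2-\tfrac12q^{-2}+3q^{-3}<G(x,y).
\]

Otherwise $u$ agrees with $x$, and $v$ with $y$, in the first $j$ letters. If $u\ne x$, apply~\eqref{eq:expand} to the pair $(x,u)$, which first differs at an index larger than $j$. By Claim~\ref{cl:frames}(i), \eqref{eq:circle} and~\eqref{eq:w},
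\[
G(x,u)\ge-4\delta+8\delta-4\delta=0.
\]
In the same way $G(v,y)\ge0$ if $v\ne y$. Thus $g(P(u))\le g(P(x))$ and $g(P(v))\ge g(P(y))$. Since $\rho(u,v)=\rho(x,y)$, this completes the proof of~\eqref{eq:max}.

Choose $\zeta>0$ so small that $\zeta\|P(u)-P(v)\|_2\le\rho(u,v)$ for all leaves $u,v$, and define a norm on $\R^{10\ell}$ by
\[
\|z\|=\max\Bigl\{\zeta\|z\|_2,\ \max_{x\ne y}\frac{|g_{xy}(z)|}{G_{xy}(x,y)}\Bigr\}.
\]
Inequality~\eqref{eq:max}, applied to $(u,v)$ and to $(v,u)$, gives $\|P(u)-P(v)\|\le\rho(u,v)$. The term $(x,y)=(u,v)$ gives equality.
\end{proof}

We pass from a finite set to a fractal by iteration, as in~\cite[Proposition~3]{LMM}. We use the following case of Moran's formula (see~\cite{Hutchinson}): a nonempty compact subset of $\R^n$ that is the disjoint union of $N$ translates of its own dilate by $\xi\in(0,1)$ has Hausdorff dimension $\log N/\log(1/\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
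Let $q=\lfloor\min\{n,\Lambda\}^{1/14}\rfloor$. If $q\le q_0$, then $\min\{n,\Lambda\}$ is bounded by a universal constant, and the result follows from Theorem~\ref{thm:cube}, which is proved independently below. Assume that $q>q_0$. Then $10\ell\le q^{14}\le n$.

Take the $\ell_\infty$-sum of $\lfloor n/(10\ell)\rfloor\ge n/(20\ell)$ copies of the space in Proposition~\ref{prop:finite}, and add coordinates to bring the dimension up to $n$. A maximum of ultrametrics on the factors is an ultrametric on the product. Hence this space contains a finite set $E$ on which the norm is an ultrametric, whose nonzero distances lie in $[\mu^\ell,1]$, and for which
\begin{equation}\label{eq:size}
\log\#E\ge\frac{n\log q}{20}.
\end{equation}
Let $\xi=\lambda\mu^\ell/2$ and
\[
S=\Bigl\{\sum_{i=0}^\infty\xi^iu_i:\ u_i\in E\Bigr\}.
\]
On sequences in $E$ consider the ultrametric $\rho_0(u,v)=\max_i\xi^i\|u_i-v_i\|$. As $\xi\le\mu^\ell$, the maximum is attained at the first index $k$ where $u$ and $v$ differ. Furthermore,
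\[
\sum_{i>k}\xi^i\|u_i-v_i\|\le2\xi^{k+1}\le\lambda\rho_0(u,v).
\]
The distance between the corresponding points of $S$ therefore lies between $(1-\lambda)\rho_0(u,v)$ and $(1+\lambda)\rho_0(u,v)$. It follows that distinct sequences give distinct points, and that
\[
\cum(S)\le\frac{1+\lambda}{1-\lambda}\le\frac1{1-2\lambda}=D.
\]
Finally, $\log(1/\xi)=\Lambda+\log2+q^{13}\log(2q^6)\le\Lambda+q^{14}\le2\Lambda$. Moran's formula and~\eqref{eq:size} give $\dim_H(S)\ge n\log q/(40\Lambda)$, as required.
\end{proof}

\begin{remark}\label{rem:isometric}
Let $N(n)$ be the largest cardinality of an ultrametric space that embeds isometrically in some $n$-dimensional normed space. Then, for a universal $c>0$,
\[
n^{cn}\le N(n)\le n^{(1+o(1))n}.
\]
The lower bound is~\eqref{eq:size} with $q=\lfloor n^{1/14}\rfloor$; for bounded $n$ use the vertices of the cube in $\ell_\infty^n$. For the upper bound, the proofs of Claims~\ref{cl:key} and~\ref{cl:centroid} apply unchanged with $\e=1$ and $\lambda=0$. Together with the packing bound they show that the cardinality $N$ of a finite ultrametric subset satisfies $N\le(1+2\log_2N)^n$.
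\end{remark}

\section*{Proof of Theorem~\ref{thm:cube}}

Put $\theta=\log2/\Lambda\in(0,1)$, so that $2\lambda^\theta=1$. We start on the line.

\begin{claim}\label{cl:line}
Let $s_1<\dots<s_h$, with $h\ge2$, be real numbers whose consecutive gaps are at least $r$. Suppose that $s_k-s_j\le D\max_{j<i\le k}(s_i-s_{i-1})$ for all $j<k$. Then $h\le K(L/r)^\theta$, where $L=s_h-s_1$ and $K=2/(1-(2\lambda)^\theta)$.
\end{claim}

\begin{proof}
We use induction on $h$. Cutting the sequence at a largest gap leaves two blocks, whose lengths add up to at most $(1-\e)L=2\lambda L$. If each block has at least two points, the induction hypothesis and concavity give $h\le2K(\lambda L/r)^\theta=K(L/r)^\theta$. If one or both blocks are singletons, then $h\le2+K(2\lambda L/r)^\theta\le K(L/r)^\theta$, because $L\ge r$.
\end{proof}

We reduce to the line by the chain-counting argument that Swanepoel~\cite{Swanepoel}, following Blokhuis and Wilbrink, used for $k$-distance sets in $\ell_\infty^n$.

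\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $S\subset\ell_\infty^n$ carry an ultrametric $\rho$ satisfying~\eqref{eq:rho}, and let $F\subset S$ be an $(r,R)$-set. Write $x\prec_iy$ if the $i$-th coordinates satisfy $y(i)-x(i)=\|y-x\|_\infty>0$. If $x_1\prec_i\dots\prec_ix_h$ is a chain in $F$, then for $j<k$,
\[
x_k(i)-x_j(i)\le\rho(x_j,x_k)\le\max_{j<l\le k}\rho(x_{l-1},x_l)\le D\max_{j<l\le k}\bigl(x_l(i)-x_{l-1}(i)\bigr).
\]
By Claim~\ref{cl:line}, $h\le K(R/r)^\theta$. Let $h_i(x)$ be the largest number of points in a $\prec_i$-chain in $F$ that ends at $x$. Any two distinct points $x,y\in F$ are comparable under some $\prec_i$, and then $h_i(x)\ne h_i(y)$. So the map $x\mapsto(h_1(x),\dots,h_n(x))$ is injective, and $\#F\le K^n(R/r)^{\theta n}$. This proves that $\dim_H(S)\le\dim_A(S)\le\theta n$.

For equality, let $S=\{(1-\lambda)\sum_{i\ge0}\lambda^iu_i:u_i\in\{0,1\}^n\}$, a product of $n$ Cantor sets. If two sequences first differ at the index $k$, then the $\ell_\infty$ distance between the corresponding points lies between $(1-2\lambda)\lambda^k=\lambda^k/D$ and $\lambda^k$. Assigning the distance $\lambda^k$ to such a pair defines an ultrametric, so $\cum(S)\le D$. By Moran's formula, $\dim_H(S)=\theta n$.
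\end{proof}

\begin{thebibliography}{99}

\bibitem{Assouad}
P.~Assouad.
Plongements lipschitziens dans $\R^n$.
\emph{Bull. Soc. Math. France}, 111:429--448, 1983.

\bibitem{BCIS}
M.~B\u{a}doiu, J.~Chuzhoy, P.~Indyk, and A.~Sidiropoulos.
Embedding ultrametrics into low-dimensional spaces.
In \emph{Proc. 22nd Annual Symposium on Computational Geometry}, 2006.

\bibitem{DG}
L.~Danzer and B.~Gr\"unbaum.
\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee.
\emph{Math. Z.}, 79:95--99, 1962.

\bibitem{Hutchinson}
J.~E. Hutchinson.
Fractals and self-similarity.
\emph{Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{JS}
W.~B. Johnson and G.~Schechtman.
Embedding $\ell_p^m$ into $\ell_1^n$.
\emph{Acta Math.}, 149:71--85, 1982.

\bibitem{LMM}
J.~R. Lee, M.~Mendel, and M.~Moharrami.
On the Hausdorff dimension of ultrametric subsets in $\R^n$.
\emph{Fund. Math.}, 218:285--290, 2012. arXiv:1205.2094.

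\bibitem{Luosto}
K.~Luosto.
Ultrametric spaces bi-Lipschitz embeddable in $\R^n$.
\emph{Fund. Math.}, 150:25--42, 1996.

\bibitem{Mendel}
M.~Mendel.
Regular ultrametric skeletons.
Preprint, 2026. arXiv:2607.18525.

\bibitem{MN}
M.~Mendel and A.~Naor.
Ultrametric subsets with large Hausdorff dimension.
\emph{Invent. Math.}, 192:1--54, 2013.

\bibitem{Petty}
C.~M. Petty.
Equilateral sets in Minkowski spaces.
\emph{Proc. Amer. Math. Soc.}, 29:369--374, 1971.

\bibitem{SW}
C.~Sohler and D.~P. Woodruff.
Subspace embeddings for the $L_1$-norm with applications.
In \emph{Proc. 43rd ACM Symposium on Theory of Computing}, 2011.

\bibitem{Swanepoel}
K.~J. Swanepoel.
Cardinalities of $k$-distance sets in Minkowski spaces.
\emph{Discrete Math.}, 197/198:759--767, 1999. arXiv:0712.0953.

\end{thebibliography}

\end{document}
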